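\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\Mb}{\overline M}
\newcommand{\vol}{\mathrm{vol}}
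\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}

\title{The Ginzburg--Kazhdan conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a semisimple group with maximal unipotent subgroup $U$. Ginzburg and Kazhdan conjectured, and Gannon proved, that over $\CC$ the affine closure of $T^*(G/U)$ has symplectic singularities. We decide the question in characteristic $p>0$: the statement holds if and only if $p$ is good for $G$ and prime to the order of the fundamental group, and the affine closure is then strongly $F$-regular. For simply connected $G$ we also show that the affine closure is flat and of finite type over $\ZZ$, commutes with arbitrary base change, and has factorial Gorenstein terminal fibers at all primes, including the bad ones.
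\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivations}
Let $G$ be a split semisimple group and $U$ a maximal unipotent subgroup. The cotangent bundle $M=T^*(G/U)$ of the basic affine space is quasi-affine. Its affine closure
\[\Mb=\Spec A,\qquad A=\Gamma(M,\cO_M),\]
occurs as the classical limit of the ring of differential operators on $G/U$ (\cite{BBP,GK}), in the geometric Satake correspondence (\cite{GR}), and in hyperk\"ahler implosion (\cite{DKS}).

Over $\CC$ its basic geometry is known. Ginzburg and Riche \cite{GR} showed that $A$ is finitely generated. Ginzburg and Kazhdan \cite{GK} conjectured that $\Mb$ has symplectic singularities in the sense of Beauville \cite{Bea}. This was proved by Jia \cite{Jia} for $\SL_n$ and by Gannon \cite{Gan} in general. Fu and Liu \cite{FL} found a geometric proof, which applies to other horospherical spaces as well.

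The scheme $M$ and its canonical $2$-form $\omega$ are defined over $\ZZ$, so the conjecture makes sense in every characteristic. We only have to phrase Beauville's condition without a resolution of singularities.

\begin{defi}
Let $V$ be a normal variety over an algebraically closed field. A \emph{divisor over $V$} is a prime divisor $E$ on a normal variety $V'$ equipped with a birational morphism $V'\to V$. Let $\omega$ be a closed nondegenerate $2$-form on the smooth locus of $V$. We say that $(V,\omega)$ \emph{has symplectic singularities} if $\omega$ is regular at the generic point of every divisor over $V$.
\end{defi}

If $V$ has a resolution, this says exactly that $\omega$ extends to it. In characteristic zero the condition is usually checked by Namikawa's theorem \cite{Nam}, by which it holds as soon as $V$ has rational Gorenstein singularities. Neither this theorem nor Grauert--Riemenschneider vanishing is available in characteristic $p$. The purpose of this article is to answer the following question:
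\[\textit{In which characteristics does $(\Mb,\omega)$ have symplectic singularities?}\]

\subsection{Results and strategies}
Recall that the \emph{bad} primes of an irreducible root system are $2$ outside type $A$, $3$ in the exceptional types, and $5$ in type $E_8$. A prime is \emph{good} for $G$ if it is bad for no simple factor. Let $\pi_1(G)$ be the quotient of the coweight lattice by the coroot lattice.

\subsubsection{The main theorem}
\begin{theo}[Theorem \ref{theo:symplectic} and Theorem \ref{theo:Freg}]\label{theo:A}
Let $G$ be a semisimple group over an algebraically closed field of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is finitely generated and $(\Mb,\omega)$ has symplectic singularities;
\item[(ii)] $p$ is good for $G$ and does not divide $|\pi_1(G)|$.
\end{enumerate}
When they hold, $A$ is strongly $F$-regular.
\end{theo}

To each divisor $E$ over $\Mb$ we attach a coweight $\xi_E$. The form $\omega$ has at most a logarithmic pole along $E$, and its residue is, up to sign, the differential of the $\xi_E$-component of the moment map of the maximal torus. This turns the problem into a question about $p$-torsion in quotients of the coweight lattice.

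\subsubsection{The integral model}
For a commutative ring $R$, put $A_R=\Gamma(M_R,\cO)$ and $\Mb_R=\Spec A_R$.

\begin{theo}[Theorems \ref{theo:integral}, \ref{theo:CM} and \ref{theo:terminal}]\label{theo:B}
Suppose that $G$ is simply connected.
\begin{enumerate}
\item The ring $A_\ZZ$ is finitely generated and is free as a $\ZZ$-module, and $A_\ZZ\otimes R\cong A_R$ for every commutative ring $R$.
\item For every algebraically closed field $k$, the variety $\Mb_k$ is factorial and Gorenstein (in particular Cohen--Macaulay), and has terminal singularities.
\end{enumerate}
\end{theo}

No prime is excluded here. Thus the fibers at the bad primes are factorial Gorenstein terminal varieties whose symplectic form does not extend, although they lie in a flat family whose other fibers all have symplectic singularities.

The ring $A$ is graded by the weight lattice. We control its dominant part by a vanishing theorem on the flag variety, and reach the other Weyl chambers by Fourier transforms defined over $\ZZ$. For the Cohen--Macaulay property we degenerate $\Mb$ to a union of components indexed by the chambers.

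We do not construct resolutions of $\Mb_k$, and we do not decide for which bad primes it is strongly $F$-regular.

\subsection{Related work}
The results of \cite{GR,GK,Jia,Gan,FL} concern characteristic zero, and we know of no earlier treatment of the conjecture in positive or mixed characteristic. For other affinizations of cotangent bundles see \cite{Aff}. Examples of forms that fail to extend over mild singularities in characteristic $p$ were given by Graf \cite{Gra}.

Several of our tools come from elsewhere. The Fourier transforms go back to Gelfand and Graev; see \cite{KL,BBP}, and \cite{GR,GK} for their action on $A$ over $\CC$. Our treatment of $A$ as the Cox ring of $M/T$ is close to the approach of \cite{FL}. The vanishing statement that we need is due to Broer \cite{Bro} in characteristic zero and, after work of Andersen and Jantzen \cite{AJ}, to Kumar, Lauritzen and Thomsen \cite{KLT} in good characteristic. Since we need it at all primes, we include a proof. It uses the triviality of crystalline differential operators at the Steinberg weight, an idea of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}. Our degeneration is modeled on the contractions of Popov and Grosshans \cite{Pop,Gro}. A similar one is used for Coulomb branches in \cite{BFN}, and its special fiber is handled like the face ring of a fan \cite{Sta}.

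\subsection{Organization of the article}
The integral model is constructed in \S\ref{sec:constr}, and its fibers are examined in \S\ref{sec:sing}. The equivalence in Theorem \ref{theo:A} is proved in \S\ref{sec:form}, and strong $F$-regularity in \S\ref{sec:Freg}. Appendix \ref{sec:app} states the facts about Frobenius that we quote.

\subsection{Notations and conventions}
Throughout, $G$ is a split semisimple group of rank $r\ge1$ over $\ZZ$, or a base change of it. We fix a Borel subgroup $B=TU$, and declare the roots of $U$ to be \emph{negative}, as in \cite{Jan03}. The opposite unipotent group is $U^+$. Lie algebras are denoted by gothic letters, and $e_\beta\in\fg$ are Chevalley root vectors. We write $X=X^*(T)$ and $X^\vee=X_*(T)$, and denote by $\Phi^\vee\subset X^\vee$ the set of coroots and by $W$ the Weyl group. The sums of the positive roots and coroots are $2\rho$ and $2\rho^\vee$.

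The flag variety $\cB=G/B$ has dimension $N$ and tangent sheaf $\cT$. A $B$-module $V$ defines a vector bundle $\cL(V)$ on $\cB$. A local function $f$ on $G/U$ or on $M$ has \emph{weight} $\la$ if $f(mt)=\la(t)^{-1}f(m)$ for the right action of $T$. Thus $\cL(\la)$ is the sheaf of functions of weight $\la$ on $G/U$, and it is globally generated for dominant $\la$.

\section{The affine closure: constructions}\label{sec:constr}
This section sets up coordinates on $M$, constructs the Fourier involutions, and proves the first part of Theorem \ref{theo:B}.

\subsection{Definitions and basic properties}\label{sec:charts}
The quotient $Y=M/T$ is the vector bundle
\[Y=\{(gB,\chi)\in\cB\times\fg^*\mid\chi(\Ad(g)\fu)=0\}=\Spec_\cB\Sym\cL(\fg/\fu).\]
The projection $\mu\colon Y\to\fg^*$ is proper. The canonical bundle of $Y$ is trivial, because $\det\cL(\fg/\fu)=\det\cT$. Let $\cO(\la)$ be the pullback of $\cL(\la)$ to $Y$. Then $A_R=\bigoplus_{\la\in X}A_R(\la)$, where
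\begin{equation}\label{eq:grading}
A_R(\la)=\Gamma(Y_R,\cO(\la))=\bigoplus_{d\ge0}A_R(\la)_d,\qquad A_R(\la)_d=H^0\big(\cB_R,\Sym^d\cL(\fg/\fu)\otimes\cL(\la)\big).
\end{equation}
Here $d$ is the degree along the cotangent fibers.

For $\xi\in X^\vee$, let $h_\xi\in A_\ZZ(0)_1$ be the symbol of the vector field on $G/U$ that multiplies functions of weight $\la$ by $\langle\la,\xi\rangle$. The map $\xi\mapsto h_\xi$ is additive. The common zero scheme of the $h_\xi$ in $Y$ is $T^*\cB$.

Over an algebraically closed field, $G/U$ is covered by the open sets $gU^+B/U\cong U^+\times T$. On such a set, let $x_1,\dots,x_N$ be affine coordinates on $U^+$ vanishing at the identity, let $y_j$ be the symbol of $\partial/\partial x_j$, and put $z^\la(u,t)=\la(t)^{-1}$. Choose dual bases $(\la_i)$ of $X$ and $(\xi_i)$ of $X^\vee$, and put $z_i=z^{\la_i}$ and $h_i=h_{\xi_i}$. The corresponding open set $Y^\circ\subset Y$ is an affine space with coordinates $x,y,h$, and its preimage in $M$ is $Y^\circ\times T$. We call $Y^\circ$ a \emph{standard chart}. The canonical symplectic form and volume form of $M$ are
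\begin{equation}\label{eq:forms}
\omega=\sum_jdy_j\wedge dx_j+\sum_idh_i\wedge\dlog z_i,\qquad
\vol=\pm\,dx\wedge dy\wedge dh\wedge\dlog z_1\wedge\dots\wedge\dlog z_r.
\end{equation}

\begin{lem}\label{lem:finitefiber}
Over an algebraically closed field, some fiber of $\mu$ consists of a single point, and this point lies in $T^*\cB$.
\end{lem}
\begin{proof}
Choose $\chi\in\fg^*$ with $\chi(\fb)=0$ and $\chi(e_\alpha)=1$ for all simple roots $\alpha$. For $u\in U$ we have $\Ad(u)e_\alpha\in e_\alpha+\fb$, so $\chi(\Ad(u)e_\alpha)=1$. If $w\in W$ is not the identity, then $\Ad(\dot w)\fu$ contains $e_\alpha$ for some simple $\alpha$, and hence $(u\dot wB,\chi)\notin Y$. By the Bruhat decomposition, $(B,\chi)$ is the only point above $\chi$.
\end{proof}

\subsection{Fourier involutions}
For the rest of \S\ref{sec:constr}, $G$ is simply connected, with fundamental weights $\varpi_1,\dots,\varpi_r$.

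\begin{prop}\label{prop:fourier}
For every simple root $\alpha$ there is an $R$-algebra involution $S_\alpha$ of $A_R$, natural in $R$, with the following properties:
\begin{enumerate}
\item $S_\alpha$ maps $A_R(\la)_d$ onto $A_R(s_\alpha\la)_{d+\langle\la,\alpha^\vee\rangle}$;
\item $S_\alpha(h_\xi)=h_{s_\alpha\xi}$;
\item $S_\alpha$ is induced by an involution of the open subscheme of $M_R$ where $h_{\alpha^\vee}$ is invertible.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P\supset B$ be the minimal parabolic subgroup attached to $\alpha$. As $G$ is simply connected, the root homomorphism $\SL_2\to G$ is a closed immersion. Put $P'=\SL_2\ltimes R_u(P)$. Let $P'$ act through $\SL_2$ on the standard module $V=\ZZ e\oplus\ZZ e'$, where $e$ has lowest weight, and identify $\bigwedge^2V$ with $\ZZ$. The stabilizer of $e$ is $U$ and its orbit is $V\setminus0$. So $G/U$ is the complement of the zero section in the rank two vector bundle $Q=G\times^{P'}V$ over $G/P'$.

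Write covectors on $V$ as $v'\wedge(-)$ with $v'\in V$. Then
\[T^*Q=\{(g,\chi,v,v')\in G\times\fg^*\times V\times V\mid\chi(a)=v'\wedge av\text{ for all }a\in\fp'\}/P',\]
and $M$ is the open subscheme $v\ne0$. The complement of $M$ is smooth of codimension two over the base, so $A_R=\Gamma(T^*Q_R,\cO)$ for every $R$. For any endomorphism $a$ of $V$ we have
\begin{equation}\label{eq:trace}
v\wedge av'-v'\wedge av=\operatorname{tr}(a)\,v\wedge v'.
\end{equation}
Since $\fp'$ acts with trace zero, exchanging $v$ and $v'$ defines an involution $\iota$ of $T^*Q$. We put $S_\alpha=\iota^*$.

Let $T$ act on $V$ by $te=e$ and $te'=\alpha(t)e'$. This is compatible with the conjugation action of $T$ on $P'$, and the right action of $T$ on $M$ extends to $T^*Q$ by
\[(g,\chi,v,v')\cdot t=\big(gt,\ \Ad^*(t^{-1})\chi,\ t^{-1}v,\ \alpha(t)t^{-1}v'\big).\]
The element $\alpha^\vee(c)$ acts on $V$ by $\operatorname{diag}(1,c^2)$ as an element of $T$, and by $\operatorname{diag}(c^{-1},c)$ as an element of $P'$. Hence, modulo $P'$,
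\[(g,\chi,v,v')\cdot\alpha^\vee(c)=(g,\chi,c^{-1}v,cv').\]
It follows that $\iota$ conjugates the action of $t$ into that of $t\,\alpha^\vee(\alpha(t))^{-1}=s_\alpha(t)$. It also conjugates the dilation $(\chi,v')\mapsto(c\chi,cv')$ into the composite of this dilation with $\alpha^\vee(c^{-1})$. These two facts give (1).

Differentiating the action gives $h_\xi=v'\wedge\xi v-\chi(\xi)$, where $\xi$ acts on $V$ through $T$, with trace $\langle\alpha,\xi\rangle$. The two actions of $\alpha^\vee$ on $V$ differ by the identity matrix, so $h_{\alpha^\vee}=v'\wedge v$. Now \eqref{eq:trace} gives $\iota^*h_\xi=h_\xi-\langle\alpha,\xi\rangle h_{\alpha^\vee}$, which is (2). Finally, the locus where $v'\wedge v$ is invertible is stable under $\iota$ and contained in $M$. This proves (3).
\end{proof}

Composing these involutions, we obtain for every $w\in W$ an automorphism $S_w$ of $A_R$ that maps $A_R(\la)$ onto $A_R(w\la)$. We fix one such composite for each $w$; the braid relations will not be needed.

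\begin{cor}\label{cor:generation}
Let $k$ be a field, $\eta\in Y_k$ a point, and $\la\in X$. Suppose that $h_{\beta^\vee}(\eta)\ne0$ for every positive root $\beta$ with $\langle\la,\beta^\vee\rangle<0$. Then $\cO(\la)$ is generated at $\eta$ by global sections.
\end{cor}
\begin{proof}
Lift $\eta$ to a point $m\in M_k$. We must find $f\in A_k(\la)$ with $f(m)\neq0$. We use induction on the number of positive coroots that are negative on $\la$. If there are none, $\cO(\la)$ is globally generated. Otherwise choose a simple root $\alpha$ with $\langle\la,\alpha^\vee\rangle<0$. Then $h_{\alpha^\vee}(m)\ne0$, so Proposition \ref{prop:fourier}(3) sends $m$ to a point $m'\in M_k$. The reflection $s_\alpha$ permutes the positive roots other than $\alpha$. Hence, by Proposition \ref{prop:fourier}(2), the pair $(m',s_\alpha\la)$ satisfies the hypothesis, with one coroot fewer. So there is $f'\in A_k(s_\alpha\la)$ with $f'(m')\ne0$, and we take $f=S_\alpha f'$.
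\end{proof}

\subsection{Vanishing of cohomology}
\begin{prop}\label{prop:vanishing}
Let $\la$ be dominant. Then $A_\ZZ(\la)$ is a free $\ZZ$-module. For every ring $R$ we have $A_\ZZ(\la)\otimes R\cong A_R(\la)$, and $H^i(Y_R,\cO(\la))=0$ for $i>0$.
\end{prop}
\begin{proof}
By \eqref{eq:grading} and cohomology and base change on $\cB_\ZZ$, it suffices to prove the vanishing over $k=\overline{\mathbb F}_p$ for every prime $p$. The bundle $\cL(\fg/\fu)$ is an extension of $\cT$ by a trivial bundle, so its symmetric powers are filtered by copies of the $\Sym^a\cT$. Fix $i>0$ and put
\[d_\la(j)=\sum_{a=0}^j\dim H^i(\cB,\Sym^a\cT\otimes\cL(\la)).\]
We have to show that $d_\la(j)=0$ for all $j\geq0$.

\emph{Step 1.} We claim that there is an integer $c\ge0$ such that, for all $\la$ and $j$,
\begin{equation}\label{eq:growth}
d_{p\la}(pj+c)\ge p^{2N}d_\la(j).
\end{equation}
Identify $\cB$ with its Frobenius twist, and let $F\colon\cB\to\cB$ be the Frobenius morphism. Put $\cL=\cL((p-1)\rho)$. The Steinberg module $\St=H^0(\cB,\cL)$ is a simple $\fg$-module of dimension $p^N$, and the evaluation map $\St\otimes\cO_\cB\to F_*\cL$ is an isomorphism; see \cite[II.3.15, II.3.18, II.3.19]{Jan03}.

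Let $\cD$ be the sheaf of crystalline differential operators on $\cL$. By Lemma \ref{lem:crys}, $F_*\cD$ is locally free of rank $p^{2N}$ over a central copy of $\Sym\cT$. If $\mathcal I$ denotes the augmentation ideal of $\Sym\cT$, then
\[F_*\cD/\mathcal IF_*\cD=\mathcal End(F_*\cL)=\End(\St)\otimes\cO_\cB.\]
The Lie algebra $\fg$ acts on $\cL$ by global sections of $\cD$. Since $\St$ is simple, the map $\Gamma(\cB,\cD)\to\End(\St)$ is therefore surjective. Choose a subspace $K\subset\Gamma(\cB,\cD)$ that maps isomorphically onto $\End(\St)$, and let $c$ bound the orders of its elements.

Multiplication $\Sym\cT\otimes K\to F_*\cD$ is a map between locally free $\Sym\cT$-modules of the same rank. It is an isomorphism modulo $\mathcal I$, hence modulo $\mathcal I^{j+1}$. The central copy of $\cT$ consists of operators of order at most $p$. We thus obtain maps of vector bundles
\[\bigoplus_{a\le j}\Sym^a\cT\otimes K\longrightarrow F_*\cD_{\le pj+c}\longrightarrow F_*\cD/\mathcal I^{j+1}F_*\cD\]
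whose composite is an isomorphism. So the first bundle is a direct summand of the second. After tensoring with $\cL(\la)$, the projection formula gives
\[p^{2N}d_\la(j)\le\dim H^i(\cB,\cL(p\la)\otimes\cD_{\le pj+c}).\]
The order filtration has graded pieces $\Sym^a\cT$, so the right side is at most $d_{p\la}(pj+c)$. This proves the claim.

\emph{Step 2.} Let $\la$ be dominant. The variety $Z=\Spec_\cB\Sym(\cT\oplus\cL(\la))$ has dimension $2N+1$. It is closed in $\cB\times\mathbb A$, where $\mathbb A=\fg^*\times H^0(\cB,\cL(\la))^*$. Hence
\[H^i(Z,\cO)=\bigoplus_{a,b\ge0}H^i(\cB,\Sym^a\cT\otimes\cL(b\la)),\]
graded by $a+b$, is a finitely generated module over the standard graded ring $k[\mathbb A]$.

Let $Z'\subset Z$ be the closed set of points that are not isolated in their fiber over $\mathbb A$. By Lemma \ref{lem:finitefiber} we have $Z'\ne Z$. So $\dim Z'\le2N$, and the image of $Z'$ in $\mathbb A$ has dimension at most $2N-1$. As $i>0$, the module $H^i(Z,\cO)$ is supported on this image. Its part of degree at most $n$ therefore has dimension $O(n^{2N-1})$. In particular there is a constant $C$, depending on $\la$, such that
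\begin{equation}\label{eq:upper}
d_{b\la}(j)\le C(j+b)^{2N-1}\qquad(b\ge1,\ j\ge0).
\end{equation}

\emph{Step 3.} Applying \eqref{eq:growth} $n$ times and then \eqref{eq:upper}, we find
\[p^{2Nn}d_\la(j)\le d_{p^n\la}\big(p^n(j+c)\big)\le C\,p^{(2N-1)n}(j+c+1)^{2N-1}.\]
Letting $n$ tend to infinity gives $d_\la(j)=0$.
\end{proof}

\subsection{Finite generation and base change}
The closed Weyl chambers and their faces form a complete fan in $X_\RR$, the \emph{Weyl fan}. For a cone $\sigma$ of this fan, put
\[A_R(\sigma)=\bigoplus_{\la\in\sigma\cap X}A_R(\la).\]
If $\sigma$ is the face of the dominant chamber spanned by the $\varpi_i$ with $i\in J$, then $A_R(\sigma)$ is the ring of functions on the base change to $R$ of
\begin{equation}\label{eq:YJ}
Y_J=\Spec_\cB\Sym\Big(\cL(\fg/\fu)\oplus\bigoplus_{i\in J}\cL(\varpi_i)\Big).
\end{equation}
The bundle in parentheses is globally generated, so $Y_J$ is proper over an affine space.

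\begin{theo}\label{theo:integral}
The ring $A_\ZZ$ is finitely generated and is free as a $\ZZ$-module. For every ring $R$, the natural map $A_\ZZ\otimes R\to A_R$ is an isomorphism.
\end{theo}
\begin{proof}
Freeness and base change hold in dominant weights by Proposition \ref{prop:vanishing}. They follow in all weights by applying the $S_w$, which are natural in $R$. By properness, $\Gamma(Y_J,\cO)$ is finite over a polynomial ring. Applying the $S_w$ again, we see that every $A_\ZZ(\sigma)$ is finitely generated. The ring $A_\ZZ$ is the sum of these finitely many subrings.
\end{proof}

\section{The affine closure: singularities}\label{sec:sing}
Here we prove the second part of Theorem \ref{theo:B}. From now on we work over an algebraically closed field $k$, which is omitted from the notation.

\subsection{The coweight of a divisor}
In this subsection $G$ is any semisimple group for which $A$ is finitely generated.

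Since $M$ is smooth, connected and quasi-affine, $A$ is a normal domain and $M$ is open in $\Mb$. The complement has codimension at least two. Indeed, if it contained a prime divisor $D$, then $\Gamma(\Mb,\cO(D))\supsetneq A$ would consist of regular functions on $M$. Consequently $\vol$ generates the canonical module of $A$, and $\omega$ extends to a symplectic form on the smooth locus of $\Mb$.

Let $E$ be a divisor over $\Mb$, with valuation $\nu$, valuation ring $\cO_\nu$ and uniformizer $\pi$. The functions pulled back from $\fg^*$ lie in $A\subset\cO_\nu$. As $\mu$ is proper, the map $\Spec k(M)\to Y$ extends to $\Spec\cO_\nu$. Let $\eta_E\in Y$ be the image of the closed point. Choose a standard chart containing $\eta_E$, and define $\xi_E\in X^\vee$ by
\[\langle\la,\xi_E\rangle=\nu(z^\la)\qquad(\la\in X).\]

\begin{lem}\label{lem:residue}
With this notation, the following statements hold.
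\begin{enumerate}
\item If $\cO(\la)$ is generated at $\eta_E$ by global sections, then $\langle\la,\xi_E\rangle\ge0$.
\item The form $\omega-dh_{\xi_E}\wedge\dlog\pi$ is regular along $E$. Hence $\omega$ is regular along $E$ if and only if $d(h_{\xi_E}|_E)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is $f\in A(\la)$ of the form $az^\la$ with $a$ a unit at $\eta_E$. Then $\langle\la,\xi_E\rangle=\nu(f)\ge0$.

(2) The functions $x_j,y_j,h_i$ lie in $\cO_\nu$, and $\dlog z_i-\langle\la_i,\xi_E\rangle\dlog\pi$ is regular along $E$. Since $\sum_i\langle\la_i,\xi_E\rangle h_i=h_{\xi_E}$, the first assertion follows from \eqref{eq:forms}. The form $dh_{\xi_E}\wedge\dlog\pi$ is regular exactly when $dh_{\xi_E}\wedge d\pi$ vanishes modulo $\pi$, that is, when $dh_{\xi_E}$ restricts to zero on $E$.
\end{proof}

\subsection{The Gorenstein property}
For the rest of \S\ref{sec:sing}, $G$ is simply connected. Give $A(\la)_d$ the degree $2d+\langle\la,2\rho^\vee\rangle$. By Proposition \ref{prop:fourier}(1), the $S_w$ preserve this grading. For dominant $\la$ the degree is positive unless $\la=0$ and $d=0$. Hence $A$ is nonnegatively graded, with $k$ in degree zero.

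\begin{lem}\label{lem:faces}
For every cone $\sigma$ of the Weyl fan, $A(\sigma)$ is Cohen--Macaulay of dimension $2N+r+\dim\sigma$.
\end{lem}
\begin{proof}
Using some $S_w$, we may assume that $A(\sigma)=\Gamma(Y_J,\cO)$ with $Y_J$ as in \eqref{eq:YJ}. The variety $Y_J$ is smooth of dimension $2N+r+|J|$, and its canonical bundle is the pullback of $\cL(\sum_{i\in J}\varpi_i)$. So the direct images on $Y$ of $\cO_{Y_J}$ and of the canonical bundle are both direct sums of sheaves $\cO(\la)$ with $\la$ dominant. By Proposition \ref{prop:vanishing}, neither has higher cohomology.

Let $Y_J\to\Spec S$ be a proper map, where $S$ is a polynomial ring. Grothendieck duality now shows that $\operatorname{Ext}^j_S(A(\sigma),S)$ vanishes unless $j=\dim S-\dim Y_J$. This means that $A(\sigma)$ is Cohen--Macaulay of dimension $\dim Y_J$.
\end{proof}

\begin{theo}\label{theo:CM}
The ring $A$ is factorial and Gorenstein.
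\end{theo}
\begin{proof}
The class group of $A$ is $\Pic(M)=\Pic(G/U)=\Pic(G)=0$. The canonical module is free, so it remains to prove that $A$ is Cohen--Macaulay. Put $n=\dim A=2N+2r$.

\emph{Step 1.} For $\la\in X$ put $|\la|=\sum_{\beta>0}|\langle\la,\beta^\vee\rangle|$. Then $|\la+\la'|\le|\la|+|\la'|$, with equality if and only if $\la$ and $\la'$ lie in a common closed chamber. The subspaces $A_{\le m}=\bigoplus_{|\la|\le m}A(\la)$ therefore form an algebra filtration. The associated graded ring $\gr A$ has the same underlying graded vector space as $A$. The product of elements of $A(\la)$ and $A(\la')$ is unchanged if $\la$ and $\la'$ lie in a common closed chamber, and is zero otherwise.

The ring $\gr A$ is finitely generated, being the sum of the subrings $A(\sigma)$. Each $A(\sigma)$ is also a quotient ring of $\gr A$, through the projection that kills the weights outside $\sigma$. Indeed, if $\la$ and $\la'$ lie in a chamber $\tau$ and $\la+\la'\in\sigma$, then both lie in the face $\sigma\cap\tau$ of $\tau$.

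\emph{Step 2.} Orient the cones of the fan, giving all chambers the same orientation of $X_\RR$. Put $C^j=\bigoplus_{\dim\sigma=r-j}A(\sigma)$. The projections, multiplied by the incidence signs, define a complex of $\gr A$-modules
\begin{equation}\label{eq:MV}
0\to\gr A\to C^0\to C^1\to\dots\to C^r\to0.
\end{equation}
Fix $\la$, and let $\sigma_\la$ be the smallest cone containing it. The cones containing $\la$ correspond to the cones of a complete fan in $X_\RR/\RR\sigma_\la$. The weight $\la$ part of $C^\bullet$ is the tensor product of $A(\la)$ with the cellular chain complex of this fan. That complex computes the Borel--Moore homology of a real vector space, which is free on the fundamental class. Hence \eqref{eq:MV} is exact.

Let $\mathfrak m$ be the irrelevant ideal of $\gr A$. By Lemma \ref{lem:faces}, $H^i_{\mathfrak m}(C^j)=0$ for $i\ne n-j$. It follows from \eqref{eq:MV} that $H^i_{\mathfrak m}(\gr A)=0$ for $i\ne n$. So $\gr A$ is Cohen--Macaulay.

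\emph{Step 3.} The Rees algebra $\mathcal R=\bigoplus_{m\ge0}A_{\le m}s^m$ is generated by $s$ and the elements $fs^{|\la|}$, where $f\in A(\la)$ runs through finite sets of generators of the $A(\sigma)$. Giving $s$ degree one makes $\mathcal R$ a nonnegatively graded ring with $k$ in degree zero. The element $s$ is a nonzerodivisor and $\mathcal R/s\mathcal R=\gr A$, so $\mathcal R$ is Cohen--Macaulay. The same then holds for $\mathcal R[s^{-1}]=A[s^{\pm1}]$, and for $A$.
\end{proof}

\subsection{Discrepancies}
Since $\vol$ generates the canonical module, the discrepancy of a divisor $E$ over $\Mb$ is the order of $\vol$ along $E$.

\begin{theo}\label{theo:terminal}
The variety $\Mb$ is terminal: $\vol$ vanishes along every divisor over $\Mb$ whose center has codimension at least two.
\end{theo}
\begin{proof}
For dominant $\la$, the common zero set of $A(\la)$ in $\Mb$ is disjoint from $M$, and so has codimension at least two. Applying the $S_w$, we get the same bound on the codimension for every $\la$. Hence every $\cO(\la)$ is generated by global sections at all points of $Y$ of codimension at most one.

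Let $E$ be as in the statement. If $\xi_E=0$, then the center of $E$ meets the smooth variety $M$, and the assertion is standard. Suppose that $\xi_E\ne0$. By Lemma \ref{lem:residue}(1) and the previous paragraph, $\eta_E$ has codimension at least two in $Y$. Choose the basis of $X$ so that $\nu(z_1)>0$ and $\nu(z_i)=0$ for $i>1$. Then $\nu$ has a center $Z$ on the smooth variety
\[Y^\circ\times\Spec k[z_1,z_2^{\pm1},\dots,z_r^{\pm1}].\]
This center lies in the divisor $z_1=0$ and over the closure of $\eta_E$, so its codimension $c$ is at least three.

At a general point of $Z$, choose local coordinates $t_1=z_1,t_2,\dots,t_n$ such that $Z$ is defined by $t_1,\dots,t_c$. By \eqref{eq:forms}, $\vol$ is a unit multiple of
\[t_2\cdots t_c\,\dlog t_1\wedge\dots\wedge\dlog t_c\wedge dt_{c+1}\wedge\dots\wedge dt_n.\]
Each $\dlog t_j$ is the sum of a form regular along $E$ and a constant multiple of $\dlog\pi$. So their wedge product has at most a simple pole. The order of $\vol$ along $E$ is therefore at least $(c-1)-1\ge1$.
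\end{proof}

\section{A study of the symplectic form}\label{sec:form}
We now determine when the residues found in Lemma \ref{lem:residue} all vanish. In this section $G$ is an arbitrary semisimple group, and $k$ has characteristic $p>0$.

We use two descriptions of good primes from \cite[I, \S4]{SS}. They may be applied to $\Phi^\vee$, since dual root systems have the same bad primes. First, if $p$ is good, then $\ZZ\Phi^\vee/\ZZ\Sigma$ has no $p$-torsion for any closed subsystem $\Sigma\subset\Phi^\vee$. Second, if $p$ is bad, then it divides a coefficient of the highest root of some irreducible component of $\Phi^\vee$.

\subsection{Regularity}
\begin{prop}\label{prop:good}
Suppose that $p$ is good and prime to $|\pi_1(G)|$. Then $A$ is finitely generated, and $\omega$ is regular along every divisor over $\Mb$.
\end{prop}
\begin{proof}
The simply connected cover $\widetilde G\to G$ is \'etale. It identifies the Lie algebras and the flag varieties of the two groups, and hence their varieties $Y$. If $\widetilde A$ is the ring attached to $\widetilde G$, then
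\begin{equation}\label{eq:summand}
A=\bigoplus_{\la\in X}\widetilde A(\la)
\end{equation}
is the ring of invariants of a finite group in $\widetilde A$. So $A$ is finitely generated by Theorem \ref{theo:integral}, and Corollary \ref{cor:generation} applies to $G$.

Let $E$ be a divisor over $\Mb$. Consider the subgroup
\[\Lambda=\{\xi\in X^\vee\mid h_\xi(\eta_E)=0\}\]
and the closed subsystem $\Sigma=\Lambda\cap\Phi^\vee$. If $\la\in X$ is orthogonal to $\Sigma$, then Corollary \ref{cor:generation} shows that both $\cO(\la)$ and $\cO(-\la)$ are generated at $\eta_E$ by global sections. Lemma \ref{lem:residue}(1) then gives $\langle\la,\xi_E\rangle=0$. Thus $\xi_E$ lies in the $\QQ$-span of $\Sigma$.

Neither $X^\vee/\ZZ\Phi^\vee$ nor $\ZZ\Phi^\vee/\ZZ\Sigma$ has $p$-torsion, so $X^\vee/\ZZ\Sigma$ has none. Hence $m\xi_E\in\ZZ\Sigma\subset\Lambda$ for some integer $m$ prime to $p$. It follows that $h_{\xi_E}$ vanishes on $E$, and we conclude by Lemma \ref{lem:residue}(2).
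\end{proof}

\subsection{Construction of a pole}
\begin{prop}\label{prop:bad}
Suppose that $p$ is bad or divides $|\pi_1(G)|$, and that $A$ is finitely generated. Then $\omega$ has a pole along some divisor over $\Mb$.
\end{prop}
\begin{proof}
\emph{Step 1.} Some set of coroots generates a subgroup of $X^\vee$ of finite index divisible by $p$. If $p$ divides $|\pi_1(G)|$, take all coroots. If $p$ is bad, choose a simple coroot whose coefficient in the highest root of its component of $\Phi^\vee$ is divisible by $p$; then take that highest root together with the other simple coroots.

So there is a nonzero homomorphism $X^\vee\to\mathbb F_p$ that kills a set of coroots spanning $X^\vee_\QQ$. Lift it to an element of $X$ and divide by the content, which is prime to $p$. We obtain a primitive element $\la_1\in X$ such that
\[\Sigma^+=\{\beta^\vee\mid\beta>0,\ \langle\la_1,\beta^\vee\rangle\in p\ZZ\}\]
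spans $X^\vee_\QQ$. Extend $\la_1$ to a basis of $X$, with dual basis $(\xi_i)$.

The sum $\gamma$ of the elements of $\Sigma^+$ is an interior point of the cone that they span. For a large integer $a$, the coweight $\xi=\xi_1+pa\gamma$ therefore satisfies
\begin{equation}\label{eq:xi}
\xi\in\QQ_{\ge0}\Sigma^+,\qquad\langle\la_1,\xi\rangle\equiv1\pmod p.
\end{equation}

\emph{Step 2.} For $s\in k$, let $\chi_s\in\fg^*$ be equal to $s\,d\la_1$ on $\ft$ and to zero on all root spaces. The points $(B,\chi_s)$ form a line $\ell\subset Y$. In the standard chart with $g=1$, this line is the $h_1$-axis:
\[\ell=\{x=y=0,\ h_2=\dots=h_r=0\}.\]
We claim that if $f\in A(\la)$ does not vanish identically on $\ell$, then $\langle\la,\xi\rangle\ge0$.

Let $\beta^\vee\in\Sigma^+$. The root groups of $\pm\beta$ change the $\ft$-component of an element of $\fg$ only by multiples of $d\beta^\vee(1)$. On this vector $\chi_s$ takes the value $s\langle\la_1,\beta^\vee\rangle=0$. So the image of the root homomorphism $\SL_2\to G$ of $\beta$ fixes $\chi_s$. The map $g\mapsto(gB,\chi_s)$ thus induces a morphism $\mathbb P^1\to Y$ whose image contains $(B,\chi_s)$. The pullback of $\cO(\la)$ has degree $\langle\la,\beta^\vee\rangle$. If $f$ is nonzero at $(B,\chi_s)$, this degree is nonnegative. The claim now follows from \eqref{eq:xi}.

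\emph{Step 3.} Let $m$ be a positive integer prime to $\langle\la_1,\xi\rangle$. Let $\nu$ be the monomial valuation of $k[x,y,h,z^{\pm1}]$ with
\[\nu(x_j)=\nu(y_j)=m,\qquad\nu(h_1)=0,\qquad\nu(h_i)=m\quad(i>1),\qquad\nu(z^\la)=\langle\la,\xi\rangle.\]
Its vector of weights is primitive, so $\nu$ is the valuation of a toric divisor $E$ on a variety birational to $M$. The field $k(E)$ is generated by the monomials of weight zero. The lattice of these monomials has a basis containing $h_1$, and therefore $d(h_1|_E)\ne0$.

Choose finitely many generators of $A$, each lying in some $A(\la)$. Write such a generator as $f=bz^\la$ with $b\in k[x,y,h]$. If $b$ vanishes on $\ell$, then $\nu(f)\ge m+\langle\la,\xi\rangle$. Otherwise $\nu(f)\geq\langle\la,\xi\rangle\ge0$ by Step 2. So for large $m$ the valuation $\nu$ is nonnegative on $A$, which means that $E$ is a divisor over $\Mb$.

By construction $\eta_E$ is the generic point of $\ell$, and $\xi_E=\xi$. By \eqref{eq:xi} we have $h_\xi|_E=h_1|_E$. Lemma \ref{lem:residue}(2) shows that $\omega$ has a pole along $E$.
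\end{proof}

\begin{theo}\label{theo:symplectic}
The ring $A$ is finitely generated and $(\Mb,\omega)$ has symplectic singularities if and only if $p$ is good for $G$ and prime to $|\pi_1(G)|$.
\end{theo}
\begin{proof}
Combine Propositions \ref{prop:good} and \ref{prop:bad}.
\end{proof}

\begin{rem}
For simply connected $G$, finite generation always holds, so the failure at a bad prime is caused by a pole. The smallest example is $\mathrm{Sp}_4$ in characteristic $2$. Here $X^\vee=\ZZ\epsilon_1\oplus\ZZ\epsilon_2$, and in Step 1 one can take $\la_1=(1,1)$ and $\Sigma^+=\{\epsilon_1\pm\epsilon_2\}$.
\end{rem}

\section{Strong \texorpdfstring{$F$}{F}-regularity}\label{sec:Freg}
It remains to prove the last assertion of Theorem \ref{theo:A}. We start from the Frobenius splitting of $T^*\cB$, and pass from the nilpotent cone to $A(0)$ and then to $A$. The maps $\Theta$ attached to volume forms are defined in Appendix \ref{sec:app}.

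\begin{lem}\label{lem:nilcone}
If $p$ is good, then $\Gamma(T^*\cB,\cO)$ is strongly $F$-regular and its canonical module is free.
\end{lem}
\begin{proof}
The variety $\cB$ does not change if we replace $G$ by a product of general linear groups and simply connected simple groups not of type $A$. For such a group the following facts hold \cite[\S\S2, 6, 8]{Jan04}. The module $\fg$ is self-dual. The nilpotent cone $\cN$ is normal, and $T^*\cB\to\cN$ is proper and birational. There are finitely many nilpotent orbits, and each is separable and stable under dilations.

In particular $\Gamma(T^*\cB,\cO)=k[\cN]$. The volume form of $T^*\cB$ generates the canonical module, is $G$-invariant, and has weight $N$ under dilations. The associated map $\Theta$ on $k[\cN]$ commutes with $G(k)$ and sends degree $m$ to degree $(m+N)/p-N$. It is surjective by Lemma \ref{lem:Fsing}(1), because $T^*\cB$ is Frobenius split in good characteristic \cite{KLT}.

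Suppose that $k[\cN]$ is not strongly $F$-regular. An irreducible component of the locus where this fails is the closure of an orbit $O$ of dimension $2d<2N$. By Lemma \ref{lem:Fsing}(4), $\Theta$ induces a map $\overline\Theta$ on $k[\overline O]$, which is again surjective and commutes with $G(k)$.

Since $O$ is separable, its Kirillov--Kostant form is nondegenerate. The Pfaffian of this form is an invariant volume form of weight $d$; let $\Theta_O$ be the associated map. By Lemma \ref{lem:Fsing}(1), $\overline\Theta=\Theta_O(b\,\cdot\,)$ for a unique function $b$ on $O$. Uniqueness makes $b$ invariant, hence constant. So the nonzero map $\overline\Theta$ sends degree $m$ both to degree $(m+d)/p-d$ and to degree $(m+N)/p-N$. This forces $d=N$, a contradiction.
\end{proof}

\begin{theo}\label{theo:Freg}
If $p$ is good for $G$ and prime to $|\pi_1(G)|$, then $A$ is strongly $F$-regular.
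\end{theo}
\begin{proof}
By \eqref{eq:summand} and Lemma \ref{lem:Fsing}(2), we may assume that $G$ is simply connected.

The Koszul complex of $h_1,\dots,h_r$ on $Y$ resolves $\cO_{T^*\cB}$, and $\cO_Y$ has no higher cohomology. Hence $h_1,\dots,h_r$ is a regular sequence in the graded ring $A(0)$, with quotient $\Gamma(T^*\cB,\cO)$. The ring $A(0)$ is Cohen--Macaulay by Lemma \ref{lem:faces}. So the quotient is Gorenstein and strongly $F$-regular by Lemma \ref{lem:nilcone}. By Lemma \ref{lem:Fsing}(3), $A(0)$ is strongly $F$-regular.

The proper map $Y\to\Spec A(0)$ is generically finite by Lemma \ref{lem:finitefiber}. It induces an isomorphism on functions, and is therefore birational. So a volume form of $Y$ generates the canonical module of $A(0)$. We normalize this form to be $\pm\,dx\wedge dy\wedge dh$ on one standard chart, with the sign in \eqref{eq:forms}. Let $\Theta_Y$ and $\Theta_M$ be the maps on $A(0)$ and $A$ attached to this form and to $\vol$. The Cartier operator fixes the forms $\dlog z_i$, so $\Theta_M$ restricts to $\Theta_Y$ on $A(0)$.

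The singular locus of $\Mb$ is stable under $T$. Hence there is a nonzero element $c$, lying in some $A(\la)$, such that $A[c^{-1}]$ is regular. After multiplying by a nonzero element of $A(-\la)$, we may assume that $c\in A(0)$. By strong $F$-regularity of $A(0)$ and Lemma \ref{lem:Fsing}(1), there are $e\ge1$ and $b\in A(0)$ with $\Theta_Y^e(bc)=1$. Then $\Theta_M^e(bc)=1$, and Lemma \ref{lem:Fsing}(2) finishes the proof.
\end{proof}

\appendix
\section{Recollection on the Frobenius morphism}\label{sec:app}
Let $k$ be algebraically closed of characteristic $p>0$. We collect the standard results used in \S\ref{sec:constr} and \S\ref{sec:Freg}.

\begin{lem}\label{lem:crys}
Let $V$ be a smooth variety of dimension $N$ with relative Frobenius $F\colon V\to V^{(1)}$. Let $\cD$ be the sheaf of crystalline differential operators on a line bundle $\cL$. Its order filtration has associated graded $\Sym\cT_V$. The $p$-curvature embeds $\Sym\cT_{V^{(1)}}$ in the center of $F_*\cD$, and sends $\cT_{V^{(1)}}$ to operators of order at most $p$. The sheaf $F_*\cD$ is locally free of rank $p^{2N}$ over this subalgebra. The action on $\cL$ identifies its quotient by the augmentation ideal with $\mathcal End(F_*\cL)$.
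\end{lem}
\begin{proof}
For trivial $\cL$, see \cite[\S\S1.2--1.3, \S2.2]{BMR}. A change of local trivialization conjugates $\cD$ by a unit and thus fixes its center. The general case follows by gluing.
\end{proof}

An additive map $\varphi$ is \emph{$p^{-e}$-linear} if $\varphi(a^{p^e}b)=a\varphi(b)$. A finitely generated $k$-domain $S$ is \emph{$F$-pure} if some $p^{-1}$-linear map $S\to S$ sends $1$ to $1$. It is \emph{strongly $F$-regular} if every nonzero $c\in S$ is sent to $1$ by a $p^{-e}$-linear map $S\to S$, for some $e\ge1$.

Let $V$ be a normal variety, and let $\Omega$ be a nowhere vanishing top form on its smooth locus. The Cartier operator $\mathsf C$ defines a $p^{-1}$-linear endomorphism $\Theta$ of $\cO_V$ by
\[\mathsf C(a\Omega)=\Theta(a)\,\Omega.\]

\begin{lem}\label{lem:Fsing}
Let $V$, $\Theta$ and $S$ be as above.
\begin{enumerate}
\item Every $p^{-e}$-linear endomorphism of $\cO_V$ equals $\Theta^e(b\,\cdot\,)$ for a unique $b\in\Gamma(V,\cO_V)$.
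\item Suppose that $S[c^{-1}]$ is regular and that some $p^{-e}$-linear map $S\to S$, with $e\geq1$, sends $c$ to $1$. Then $S$ is strongly $F$-regular. Strong $F$-regularity passes to subrings that are direct summands.
\item Suppose that $S$ is nonnegatively graded with $S_0=k$. If the quotient of $S$ by a homogeneous regular sequence is Gorenstein and strongly $F$-regular, then so is $S$.
\item The locus where $S$ is not strongly $F$-regular is closed and lies in the singular locus. If $S$ is $F$-pure, then the prime ideal of each irreducible component of this locus is stable under every $p^{-1}$-linear map $S\to S$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is duality for Frobenius on the smooth locus; see \cite[\S1.3]{BK}. Part (2) is contained in \cite[Theorems 3.1 and 3.3]{HH89}. For (3), $F$-rationality lifts along regular sequences and agrees with strong $F$-regularity for Gorenstein rings; see \cite[\S4]{HH94} and \cite[Theorem 3.1]{HH89}. This gives the assertion at the irrelevant ideal, and hence everywhere. For (4), the locus is defined by the test ideal. In an $F$-pure ring this ideal is radical, and its minimal primes are centers of $F$-purity; see \cite{Sch}.
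\end{proof}

\begin{thebibliography}{BMR}
\bibitem[Aff]{Aff} \emph{Affinizations of cotangent bundles of reductive group compactifications}, preprint, arXiv:2612.34489.
\bibitem[AJ]{AJ} H. H. Andersen and J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).
\bibitem[Bea]{Bea} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).
\bibitem[BBP]{BBP} R. Bezrukavnikov, A. Braverman and L. Positselskii, \emph{Gluing of abelian categories and differential operators on the basic affine space}, J. Inst. Math. Jussieu 1 (2002).
\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).
\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).
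\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[Bro]{Bro} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993).
\bibitem[DKS]{DKS} A. Dancer, F. Kirwan and A. Swann, \emph{Implosion for hyperk\"ahler manifolds}, Compos. Math. 149 (2013).
\bibitem[FL]{FL} B. Fu and J. Liu, \emph{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.
\bibitem[Gan]{Gan} T. Gannon, \emph{Proof of the Ginzburg--Kazhdan conjecture}, Adv. Math. 448 (2024).
\bibitem[GK]{GK} V. Ginzburg and D. Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, Adv. Math. 403 (2022).
\bibitem[GR]{GR} V. Ginzburg and S. Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015).
\bibitem[Gra]{Gra} P. Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. 104 (2021).
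\bibitem[Gro]{Gro} F. D. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992).
\bibitem[HH89]{HH89} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989).
\bibitem[HH94]{HH94} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. 346 (1994).
\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Jan04]{Jan04} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem[Jia]{Jia} B. Jia, \emph{The affine closure of $T^*(\SL_n/U)$}, arXiv:2112.08649.
\bibitem[KL]{KL} D. Kazhdan and G. Laumon, \emph{Gluing of perverse sheaves and discrete series representation}, J. Geom. Phys. 5 (1988).
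\bibitem[KLT]{KLT} S. Kumar, N. Lauritzen and J. F. Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999).
\bibitem[Nam]{Nam} Y. Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[Pop]{Pop} V. L. Popov, \emph{Contraction of the actions of reductive algebraic groups}, Mat. Sb. 130 (1986).
\bibitem[Sch]{Sch} K. Schwede, \emph{Centers of $F$-purity}, Math. Z. 265 (2010).
\bibitem[SS]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in: Lecture Notes in Math. 131, Springer, 1970.
\bibitem[Sta]{Sta} R. P. Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987).
\end{thebibliography}
\end{document}
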